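\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\define}[1]{{\bf\boldmath #1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\begin{center}
{\bf The Synthesis Problem for Open Markov Processes \\ and Resistor Networks}

\vspace{0.3cm}
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
\noindent
Suppose population passes through an open detailed balanced Markov process along $n$ channels, each with one input and one output. In a steady state the $n$ flows are linear in the $n$ forces that drive them. The matrix of coefficients is symmetric and positive semidefinite, but not every such matrix is realizable. Saying which ones are is the synthesis problem for resistive $n$-ports, which dates from the 1950s. We prove that it has no simple answer. Every closed semialgebraic subset of a cube is an affine slice of the set of realizable matrices. Any criterion for realizability built from polynomial inequalities needs polynomials of degree exponential in $n$, and every real algebraic number is needed to realize some integer matrix. Deciding realizability is complete for the existential theory of the reals, already for networks with $n+4$ nodes. It is NP-hard for networks with $n+2$ nodes, one more than in the classical solved case. Finally, we show that NP-hardness survives measurement error, and that it holds for the Onsager matrix of $n$ driven transitions in a Markov process.
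\end{abstract}

\section{Introduction}
\label{sec:intro}

An observer of a Markov process held out of equilibrium seldom sees its states. What can be measured is a short list of flows, together with the forces that drive them. When an open process obeys detailed balance, its steady state flows depend linearly on these forces, and the coefficients form a `phenomenological matrix'. Onsager's reciprocal relations say that this matrix is symmetric. The second law says that it is positive semidefinite. What else must be true of it? Given a matrix, can we tell whether some Markov process produces it?

Baez, Fong and Pollard \cite{BFP} treated the forward direction. They showed that the steady states of an open detailed balanced Markov process minimize a quadratic `dissipation', that seen from outside the process behaves like a circuit of resistors, and that this `black boxing' respects composition. Here we study the way back, from a behavior to a process.

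If the observer controls the population at every terminal separately, the way back is easy. The possible matrices are the symmetric ones with zero row sums and nonpositive off-diagonal entries. Often, however, terminals come in pairs. A pump removes population from one state and returns it to another, and only the difference it maintains between them is known. In circuit theory such a pair is called a `port', and the dictionary of \cite{BFP} extends as follows:

\begin{center}
\begin{tabular}{|c|c|} \hline
\bf Circuits & \bf Detailed balanced Markov processes \\ \hline
Port & Input paired with an output \\ \hline
Voltage across a port & Force \\ \hline
Current through a port & Flow \\ \hline
Admittance matrix & Phenomenological matrix \\ \hline
Battery in series with a resistor & Driven transition \\ \hline
\end{tabular}
\end{center}

\noindent
Our question thus becomes a classical one: which matrices are admittance matrices of $n$-ports made of resistors? We call such matrices `realizable'.

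Some restrictions are visible at once. Resistors cannot amplify current, so $|Y_{kl}| \le Y_{kk}$. Cederbaum \cite{Ced58} showed more generally that a realizable matrix is `paramount': each principal minor is at least the absolute value of every other minor on the same rows. Tellegen \cite{Tellegen} had shown that this condition is sufficient for $n \le 3$, but in general it is not \cite{Weinberg}. In the other direction, diagonally dominant matrices are realizable \cite{SW}. For networks with the least possible number of nodes, namely $n+1$, constructive tests were found by Cederbaum \cite{Ced59}, Guillemin \cite{Guillemin}, and Biorci and Civalleri \cite{BC}. Later work gave necessary conditions and synthesis procedures for $n+2$ or more nodes \cite{RT,SF}, but no general criterion. Recent accounts still describe the problem as open \cite{CWC}.

We show that no criterion of the expected kind exists. The set of realizable matrices contains, as a slice, every compact set that can be described by polynomial inequalities. Consequently no list of conditions on minors can describe it, and neither can any list of polynomial conditions of subexponential degree. These statements need no assumption from complexity theory. We also determine the exact complexity of deciding realizability, and show that hardness sets in at $n+2$ nodes.

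The model for such results is Mn\"ev's universality theorem for point configurations \cite{Mnev}. Related theorems are known for dot product representations of graphs \cite{KM} and for nonnegative matrix factorizations \cite{Shitov}. We start from the normal form for systems of real equations due to Abrahamsen, Adamaszek and Miltzow \cite{AAM}, and our encoding of arithmetic by plane vectors is in the spirit of von Staudt's constructions. The formula for a single `floating' port in Lemma \ref{lem:formula} is of a kind familiar from work on networks with $n+2$ nodes \cite{RT,SF}. What is new is a way of making a matrix dictate the layout of every network that realizes it, and then making the remaining freedom solve a prescribed system of equations. We know of no earlier hardness or universality theorem for resistive $n$-ports.

Here is the plan. Section \ref{sec:overview} states the results. Section \ref{sec:ports} introduces $n$-ports and relates them to open Markov processes. Section \ref{sec:meet} shows how a matrix can force ports to share a node, and Section \ref{sec:floating} shows how it can keep them apart. Section \ref{sec:packing} turns certain `packing problems' into matrices, and Section \ref{sec:arithmetic} turns systems of equations into packing problems. Section \ref{sec:universality} proves the universality and completeness theorems. Section \ref{sec:driven} treats driven transitions and measurement error. We conclude in Section \ref{sec:conclusions}. Appendix \ref{sec:etr} recalls the existential theory of the reals.

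\section{Overview}
\label{sec:overview}

A subset of $\R^\nu$ is \define{semialgebraic} if it is defined by a finite Boolean combination of polynomial equations and inequalities. The realizable $n \times n$ matrices form such a set, so for each $n$ some criterion exists. Our main result says that these sets are as complicated as semialgebraic sets can be.

\begin{thm} \label{thm:slice}
Let $\Sigma \subseteq [0,1]^\nu$ be a closed semialgebraic set. Then for some $n$ there is an affine map $v \mapsto Y(v)$ from $[0,1]^\nu$ to the positive definite $n \times n$ matrices such that $Y(v)$ is realizable if and only if $v \in \Sigma$. When it is realizable, $n+4$ nodes suffice.
\end{thm}

The construction is efficient, and this has three consequences. The first rules out anything resembling paramountcy, whose inequalities have degree at most $n$.

\begin{thm} \label{thm:degree}
There is a constant $c>0$ such that for all large $n$, every description of the realizable positive definite $n\times n$ matrices by a finite Boolean combination of polynomial equations and inequalities in their entries uses a polynomial of degree at least $2^{cn}$.
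\end{thm}

The second concerns computation. The class $\ER$ consists of the problems that are no harder than deciding whether a system of polynomial equations has a real solution. It contains NP.

\begin{thm} \label{thm:complete}
Deciding whether a positive definite rational $n \times n$ matrix is realizable is $\ER$-complete. So is deciding whether it is realizable with at most $n+4$ nodes. Deciding whether it is realizable with at most $n+2$ nodes is NP-hard.
\end{thm}

The third shows that no synthesis procedure can work by rational operations and radicals.

\begin{thm} \label{thm:field}
For every real algebraic number $\xi$ there is a realizable positive definite integer matrix such that $\xi$ lies in the field generated by the conductances of any $n$-port that realizes it.
\end{thm}

A positive definite matrix is an admittance matrix exactly when its inverse is an impedance matrix. So these results apply to the impedance version of the synthesis problem as well, with the matrices inverted.

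Measured coefficients come with error bars, and a pump is usually modelled by biasing one transition. Our last theorem allows for both. Onsager matrices of driven transitions are defined in Section \ref{sec:driven}, and all of them are realizable. Throughout, $\|\cdot\|$ is the operator norm.

\begin{thm} \label{thm:robust}
There is a polynomial $\pi$ for which the following is NP-hard. Given a positive definite rational $n \times n$ matrix $Y$ with $\|Y\|,\|Y^{-1}\| \le \pi(n)$, distinguish between these cases:
\begin{enumerate}
\item[(a)] $Y$ is the Onsager matrix of $n$ driven transitions in some detailed balanced Markov process;
\item[(b)] every realizable matrix $\hat Y$ has $\|\hat Y - Y\| \ge 1/\pi(n)$.
\end{enumerate}
\end{thm}

The proofs pass through a chain of translations:
\[
\text{equations} \;\longrightarrow\; \text{packing problems} \;\longrightarrow\; \text{star realizations} \;\longrightarrow\; \text{realizations}.
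\]
In a `star realization', most of the ports share one common node, and the few others `float'. Each floating port is tied by resistors to the nodes of the star. The matrix does not reveal the conductances of these ties. It does fix their sum, and it bounds their pairwise products. With one floating port, choosing the ties is as hard as finding a large independent set in a graph. With three, the ties at each node form a vector, the bounds constrain inner products, and we can make these vectors add and multiply.

\section{Open Markov processes and $n$-ports}
\label{sec:ports}

\begin{defn}
A \define{circuit} is a finite set of \define{nodes} with a \define{conductance} $c_{xy} = c_{yx} \ge 0$ for each pair of distinct nodes. When $c_{xy}>0$ we say a \define{resistor} joins $x$ and $y$. The \define{power} of a potential $\phi$ is
\[ P(\phi) = \sum_{\{x,y\}} c_{xy}(\phi_x-\phi_y)^2 = \phi \cdot L\phi , \]
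where $(L\phi)_x = \sum_y c_{xy}(\phi_x-\phi_y)$ is the current injected at $x$.
\end{defn}

Nothing is lost by omitting ideal wires and parallel resistors, since we can identify the ends of the former and add the conductances of the latter.

\begin{defn}
An \define{$n$-port} is a circuit with $n$ ordered pairs of nodes $(a_k,b_k)$, called \define{ports}, whose \define{dipoles} $d_k = \delta_{a_k}-\delta_{b_k}$ are linearly independent. The nodes $a_k,b_k$ are its \define{terminals}. Its \define{admittance matrix} is the symmetric matrix $Y$ with quadratic form
\[ Y(u) = \min \{ P(\phi) : \; \phi_{a_k}-\phi_{b_k} = u_k \text{ for all } k \}. \]
A matrix is \define{realizable} if it is the admittance matrix of some $n$-port.
\end{defn}

Independence of the dipoles says that the ports form a forest. This is what allows their voltages $u_k$ to be chosen freely. Different ports may share terminals. By Lagrange multipliers, a potential with port voltages $u$ is a minimizer exactly when
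\begin{equation} \label{eq:kirchhoff}
L\phi = \sum_k j_k d_k
\end{equation}
for some port currents $j$, and then $j = Yu$.

Now take a Markov process with rate $H_{xy}$ from state $y$ to state $x$, and an equilibrium $q>0$ obeying detailed balance. The numbers $c_{xy} = H_{xy}q_y$ are symmetric, so they define a circuit. As in \cite{BFP}, a population $p$ has \define{deviation} $\phi = p/q$, and $Hp = -L\phi$. Choose inputs $a_1,\dots,a_n$ and outputs $b_1,\dots,b_n$ with independent dipoles. Let a flow $j_k$ enter at $a_k$ and leave at $b_k$, and call $u_k = \phi_{a_k}-\phi_{b_k}$ the $k$th force. The steady states are then the solutions of Equation \eqref{eq:kirchhoff}. So the \define{phenomenological matrix}, which sends forces to flows, is the admittance matrix of the circuit. Every circuit arises in this way, by taking $q=1$ and $H_{xy}=c_{xy}$. Thus the phenomenological matrices are exactly the realizable ones, and until Section \ref{sec:driven} we speak only of circuits.

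We shall use four standard operations.

\begin{lem} \label{lem:operations}
Consider an $n$-port with admittance matrix $Y$.
\begin{enumerate}
\item[(a)] We can \define{eliminate} any set of nodes other than terminals without changing $Y$. The new conductances lie in the field generated by the old ones. Two remaining nodes are joined by a resistor if they were joined by a path of resistors through eliminated nodes. In particular, $2n$ nodes suffice.
\item[(b)] We can \define{open} a port, meaning forget it. This minimizes $Y(u)$ over its voltage. If $Y$ is positive definite, it deletes a row and column of $Z=Y^{-1}$.
\item[(c)] If $Y$ is positive definite, we can make the circuit connected by adding unit resistors, without changing $Y$. Then $Z_{kl} = d_k\cdot\psi$ whenever $L\psi = d_l$.
\item[(d)] Reversing all the ports does not change $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), remove one node at a time using the star--mesh identity
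\begin{equation} \label{eq:starmesh}
\min_{\psi \in \R} \sum_x \ell_x(\phi_x-\psi)^2 = \sum_{\{x,y\}} \frac{\ell_x\ell_y}{S}(\phi_x-\phi_y)^2, \qquad S = \sum_x \ell_x > 0 ,
\end{equation}
simply deleting isolated nodes. For (c), both ends of each port lie in the same component, since otherwise the indicator function of a component would give $Y(u)=0$ with $u\neq 0$. We may therefore shift the potential on each component freely, and joining the components in a tree has no effect. The rest follows from the definition and Equation \eqref{eq:kirchhoff}.
\end{proof}

\section{Making ports meet}
\label{sec:meet}

A matrix does not come with a diagram showing which ports share terminals. Our first task is to write such a diagram into the matrix. We use a case of equality in the rule that resistors cannot amplify current.

\begin{lem} \label{lem:meet}
Consider an $n$-port with positive definite admittance matrix $Y$, and let $Z = Y^{-1}$. Suppose $k,l,m$ are distinct ports with
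\[ Z_{kl} \ne 0, \qquad Ye_m = e_m-e_k+e_l . \]
Then $a_k=a_l$ or $b_k=b_l$.
\end{lem}

\begin{proof}
We may assume that the circuit is connected. Let $\phi$ be a minimizer for $u=e_m$. Then $\phi_{a_k}=\phi_{b_k}$, $\phi_{a_l}=\phi_{b_l}$ and $L\phi = d_m-d_k+d_l$. Direct each resistor that carries current from higher to lower potential. Add two arcs $a_k\to b_k$ and $b_l\to a_l$, each carrying current $1$. The result is a unit flow from $a_m$ to $b_m$.

This flow has no directed cycle. Indeed, the potential falls along resistors and is constant along the two arcs, and the arcs alone form no cycle because the dipoles are independent. So the flow is a convex combination of directed paths from $a_m$ to $b_m$, and every resistor that carries current lies on one of them. Since each arc carries the whole unit of current, every path uses both arcs. All paths use them in the same order, or there would be a directed cycle.

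Suppose the arc $a_k\to b_k$ comes first, and suppose $b_k\ne b_l$. Then every path leaves $b_k$ through a resistor. So the set
\[ W=\{x : \phi_x<\phi_{b_k}\} \]
contains $a_l$ and $b_l$, and every path enters $W$ exactly once, on the step leaving $b_k$. Any resistor between $W$ and its complement carries current, hence lies on a path, hence is attached to $b_k$.

Now solve $L\psi=d_k$. The function $\psi$ is harmonic on $W$, and the only neighbor of $W$ is $b_k$. By the maximum principle $\psi$ is constant on $W$. Thus $Z_{lk} = d_l\cdot\psi=0$, a contradiction. So $b_k=b_l$. If the arc $b_l\to a_l$ comes first, the same argument with $W = \{x: \phi_x<\phi_{a_l}\}$ gives $a_l=a_k$.
\end{proof}

\begin{defn}
Let $Y$ be a symmetric matrix whose first $N \ge 2$ indices are designated as \define{star} indices. A \define{star realization} of $Y$ is a realization with $b_1=\cdots=b_N$. Let $\mathcal P$ be the set of pairs $(k,l)$ with $k\in\{1,2\}$ and $k<l\le N$. The \define{completion} of $Y$ is the matrix $Y^\sharp$, with one new index for each element of $\mathcal P$, given by
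\[ Y^\sharp(u,t) = Y(u) + \sum_{(k,l)\in\mathcal P}(t_{kl}-u_k+u_l)^2 . \]
\end{defn}

\begin{prop} \label{prop:completion}
Suppose $Y$ is positive definite and $(Y^{-1})_{kl}\ne0$ for all $(k,l)\in\mathcal P$. Then $Y^\sharp$ is positive definite. Any star realization of $Y$ extends to a realization of $Y^\sharp$ with one new node for each new port. Conversely, any realization of $Y^\sharp$ becomes a star realization of $Y$ when we open the new ports and, if necessary, reverse all ports.
\end{prop}

\begin{proof}
Positive definiteness is clear. Given a star realization, for each $(k,l) \in \mathcal P$ join a new node $z$ to $a_k$ by a unit resistor and add the port $(z,a_l)$. The voltage across the new resistor is $t_{kl}-u_k+u_l$, so this realizes $Y^\sharp$.

Conversely, take a realization of $Y^\sharp$. Opening the new ports gives a realization of $Y$, and $Y^{-1}$ is a principal submatrix of $(Y^\sharp)^{-1}$. Since $Y^\sharp e_{kl}=e_{kl}-e_k+e_l$, Lemma \ref{lem:meet} gives
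\begin{equation} \label{eq:meet}
a_k=a_l \quad\text{or}\quad b_k=b_l \qquad \text{for all } (k,l)\in\mathcal P .
\end{equation}
After reversing all ports if necessary, $b_1=b_2$. Then $a_1\ne a_2$, by independence. If $b_l\ne b_1$ for some $l \le N$, then \eqref{eq:meet} gives $a_1=a_l=a_2$, which is impossible.
\end{proof}

\section{Floating ports}
\label{sec:floating}

In a star realization, write $o$ for the common node and put $V=\{o,a_1,\dots,a_N\}$. Giving the voltages of the star ports is the same as giving a potential $\phi\in\R^V$ up to a constant. Let $F$ be the set of remaining ports, and write $w_f$ for their voltages. We consider matrices with no terms $w_fw_g$ for $f\ne g$. Any such matrix can be written uniquely as
\begin{equation} \label{eq:form}
Y(\phi,w)=\sum_{\{x,y\}\subseteq V}C_{xy}(\phi_x-\phi_y)^2-2\sum_{f\in F}w_f\sum_{x\in V}\gamma_{fx}\phi_x+\sum_{f\in F}h_fw_f^2 ,
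\end{equation}
with $\sum_x\gamma_{fx}=0$ for each $f$.

\begin{defn}
A star realization is \define{separated} if its nodes are those of $V$ together with $2|F|$ further distinct nodes $a_f,b_f$, and no resistor joins terminals of two different ports in $F$. We then say that the ports in $F$ \define{float}.
\end{defn}

For a floating port $f$ and a node $x\in V$, let $c^+_{fx}$ and $c^-_{fx}$ be the conductances from $x$ to $a_f$ and to $b_f$. Let $g_f$ be the conductance between $a_f$ and $b_f$. Put
\[ \ell_{fx}=c^+_{fx}+c^-_{fx},\qquad S_f=\sum_x\ell_{fx},\qquad \theta_f=\frac1{S_f}\sum_xc^+_{fx}. \]

\begin{lem} \label{lem:formula}
In a separated realization with all $S_f>0$, the admittance has the form \eqref{eq:form}, with
\[
C_{xy}=c_{xy}+\sum_f\frac{\ell_{fx}\ell_{fy}}{S_f},\qquad
\gamma_{fx}=(1-\theta_f)c^+_{fx}-\theta_fc^-_{fx},
\]
\[ h_f=g_f+\theta_f(1-\theta_f)S_f . \]
\end{lem}

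\begin{proof}
Fix $f$ and drop it from the notation. Write the potentials at its two terminals as $\psi+(1-\theta)w$ and $\psi-\theta w$. The power in the resistors attached to these terminals is
\[ \sum_x\ell_x(\phi_x-\psi)^2-2w\sum_x\gamma_x(\phi_x-\psi)+\big(g+\theta(1-\theta)S\big)w^2 , \]
with $\gamma_x$ as stated. By the choice of $\theta$ we have $\sum_x\gamma_x=0$, so $\psi$ drops out of the middle term. Now minimize over $\psi$ using Equation \eqref{eq:starmesh}.
\end{proof}

If $\gamma_f\ne0$ then $S_f>0$ and $0<\theta_f<1$. Since conductances are nonnegative, the lemma then gives
\begin{equation} \label{eq:three}
\ell_{fx}\ge\max\Big(\frac{\gamma_{fx}}{1-\theta_f},\,\frac{-\gamma_{fx}}{\theta_f}\Big),\qquad
\sum_f\frac{\ell_{fx}\ell_{fy}}{S_f}\le C_{xy},\qquad
\theta_f(1-\theta_f)S_f\le h_f .
\end{equation}
Next we show that a suitable matrix forces its ports to float.

\begin{lem} \label{lem:separated}
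Let $Y$ have the form \eqref{eq:form}. Suppose that
\begin{enumerate}
\item[(i)] each vector $\gamma_f$ has at least two positive and two negative entries;
\item[(ii)] whenever $f\ne g$ there are $x\ne y$ with $\gamma_{fx}\ne0$, $\gamma_{gy}\ne0$ and $C_{xy}=0$.
\end{enumerate}
Then every star realization of $Y$ is separated once all nodes other than terminals are eliminated.
\end{lem}

\begin{proof}
First suppose that $b_f=x_0\in V$ for some $f \in F$. By independence, $a_f\notin V$. Open the other ports in $F$ and eliminate all nodes outside $V\cup\{a_f\}$. Since $Y$ has no terms $w_fw_g$, this leaves $\gamma_f$ unchanged. In the resulting circuit $w_f$ enters the power only through
\[ \sum_{x \in V} c_{xa_f}(\phi_x-\phi_{x_0}-w_f)^2 . \]
So $\gamma_{fx}=c_{xa_f}\ge0$ for all $x\ne x_0$, contrary to (i). In the same way $a_f\notin V$.

Return to the original realization, with only the terminals left. Form a graph on the nodes outside $V$, whose edges are the ports in $F$ and the resistors among these nodes. The minimization defining $Y$ splits over the components of this graph. The contribution of a component $K$ depends only on the voltages of the ports in $K$ and on the potentials at the neighbors of $K$ in $V$. So if $K$ contains $f$ and $\gamma_{fx}\ne0$, then $x$ is a neighbor of $K$.

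Suppose $K$ contains two ports $f\ne g$. The nodes $x,y$ in (ii) are then both neighbors of $K$. Setting $w=0$ identifies the two ends of each port in $F$, after which $x$ and $y$ are joined by a path of resistors through $K$. The numbers $C_{xy}$ are the conductances obtained from this shorted circuit by eliminating all nodes outside $V$. By Lemma \ref{lem:operations}(a), $C_{xy}>0$, a contradiction. So each component consists of the two ends of a single port.
\end{proof}

\section{From packing problems to $n$-ports}
\label{sec:packing}

The inequalities \eqref{eq:three} suggest the following class of problems.

\begin{defn}
A \define{packing problem} consists of nonempty finite sets $F$ of \define{rows} and $X$ of \define{columns}, matrices $0\le A\le B$ indexed by $F\times X$, numbers $m_f\ge0$ for $f \in F$, and numbers $D_{xy}=D_{yx}\ge0$ for distinct $x,y \in X$. A \define{solution} is a matrix $T$ with
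\[ A_{fx}\le T_{fx}\le B_{fx},\qquad\sum_xT_{fx}=m_f,\qquad\sum_fT_{fx}T_{fy}\le D_{xy}\quad(x\ne y). \]
\end{defn}

Fix a packing problem with $r$ rows. We build a matrix of the form \eqref{eq:form}, with one floating port for each row. Let $V$ consist of $o$, the columns $x\in X$, and four further nodes $f_1,f_2,f_3,f_4$ for each row $f$. Write $A_f=\sum_xA_{fx}$, choose a number $S$ greater than every $m_f+A_f$, and put
\[ \alpha_f=\frac{S-m_f+A_f}{8},\qquad\beta_f=\frac{S-m_f-A_f}{8},\qquad h_f=\frac S4 . \]
Let $\gamma_f$ be $-\alpha_f$ at $f_1$ and $f_2$, be $\beta_f$ at $f_3$ and $f_4$, be $A_{fx}/2$ at each $x\in X$, and vanish elsewhere. Its entries sum to zero. Finally, define $C$ by this table:

\begin{center}
\begin{tabular}{|c|c|} \hline
\bf Pair of nodes & \bf Value of $C$ \\ \hline
$\{f_1,f_2\}$ & $4\alpha_f^2/S$ \\ \hline
$\{f_3,f_4\}$ & $4\beta_f^2/S$ \\ \hline
$\{f_1,x\}$ with $x\in X$ & $2\alpha_fB_{fx}/S$ \\ \hline
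$\{f_1,o\}$, and $\{f_1,g_i\}$ with $g\ne f$ & $0$ \\ \hline
$\{x,y\}$ with $x,y\in X$ & $D_{xy}/S$ \\ \hline
any other pair & $2rS$ \\ \hline
\end{tabular}
\end{center}

\noindent
Call the pairs in the last line \define{wide}, and call the resulting matrix $Y_0$.

\begin{lem} \label{lem:definite}
The matrix $Y_0$ is positive definite, and $(Y_0^{-1})_{kl}>0$ for all star indices $k,l$.
\end{lem}

\begin{proof}
For a vector $\gamma$ with sum zero, $-(\gamma\cdot\phi)^2=\sum_{\{x,y\}}\gamma_x\gamma_y(\phi_x-\phi_y)^2$. Completing the square therefore gives
\begin{equation} \label{eq:square}
Y_0(\phi,w)=\sum_{\{x,y\}}C'_{xy}(\phi_x-\phi_y)^2+\frac S4\sum_f\Big(w_f-\frac4S\,\gamma_f\cdot\phi\Big)^2,
\end{equation}
where $C'_{xy}=C_{xy}+\frac4S\sum_f\gamma_{fx}\gamma_{fy}$.

Since $|\gamma_{fx}|\le S/2$, wide pairs have $C'_{xy}\ge rS$. The pair $\{f_1,x\}$ with $x \in X$ has $C'=2\alpha_f(B_{fx}-A_{fx})/S\ge0$. For the remaining pairs every product $\gamma_{fx}\gamma_{fy}$ is nonnegative. So $C'$ defines a circuit on $V$.

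The wide pairs connect both $V$ and $V-\{o\}$. Indeed, a fixed node $f_2$ forms a wide pair with every other node except those of the form $g_1$, and $\{g_1,g_3\}$ is wide. Hence $Y_0$ is positive definite. The block of $Y_0^{-1}$ on the star indices is the Green's function of the circuit $C'$ grounded at $o$. This is strictly positive because $V-\{o\}$ is connected.
\end{proof}

\begin{thm} \label{thm:packing}
Given a packing problem with $r$ rows, let $Y=Y_0^\sharp$. Then $Y$ is a positive definite matrix of size $n=O(r+|X|)$. It depends affinely on $D$ when the other data are fixed, and for rational data it can be computed in polynomial time. If the packing problem has a solution, $Y$ has a realization with $n+r+1$ nodes. Conversely, any realization of $Y$ yields a solution whose entries lie in the field generated by its conductances.
\end{thm}

\begin{proof}
The claims about the size and form of $Y$ follow from the construction. By Lemma \ref{lem:definite}, Proposition \ref{prop:completion} applies, so it remains to study star realizations of $Y_0$.

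Let $T$ be a solution. Define $\ell_f$ to be $2\alpha_f$ at $f_1$ and $f_2$, $2\beta_f$ at $f_3$ and $f_4$, $T_{fx}$ at $x\in X$, and zero elsewhere. Its entries sum to $4\alpha_f+4\beta_f+m_f=S$. Put
\[ c^\pm_{fx}=\tfrac12\ell_{fx}\pm\gamma_{fx},\qquad g_f=0,\qquad c_{xy}=C_{xy}-\frac1S\sum_f\ell_{fx}\ell_{fy}. \]
The first of these are nonnegative because $T\ge A$. The last are nonnegative because $T\le B$, because of the bounds $D$, and, for wide pairs, because $\ell_{fx}\le S$. We have $\theta_f=\frac12$, so Lemma \ref{lem:formula} shows that this circuit realizes $Y_0$. It has $|V|+2r$ nodes and $|V|-1+r$ ports. Passing to the completion adds as many nodes as ports.

Conversely, take a star realization of $Y_0$, and eliminate all nodes other than terminals. Lemma \ref{lem:separated} applies, using the nodes $f_1$ and $g_1$ in (ii). So the realization is separated and the inequalities \eqref{eq:three} hold. Fix $f$, and write $\theta=\theta_f$ and $\ell_i=\ell_{ff_i}$. We have
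\[ \ell_1,\ell_2\ge\frac{\alpha_f}{\theta},\qquad\ell_3,\ell_4\ge\frac{\beta_f}{1-\theta},\qquad
\frac{\ell_1\ell_2}{S_f}\le\frac{4\alpha_f^2}{S},\qquad\frac{\ell_3\ell_4}{S_f}\le\frac{4\beta_f^2}{S}. \]
Together with the last inequality in \eqref{eq:three}, these give
\begin{equation} \label{eq:pin}
\max\Big(\frac{S}{4\theta^2},\,\frac{S}{4(1-\theta)^2}\Big)\le S_f\le\frac{S}{4\theta(1-\theta)} .
\end{equation}
This forces $\theta=\frac12$ and $S_f=S$. It follows that $\ell_1=\ell_2=2\alpha_f$ and $\ell_3=\ell_4=2\beta_f$.

Now look at the other pairs containing $f_1$. They show that $\ell_f$ vanishes at $o$ and at the nodes $g_i$ with $g\ne f$, and that $\ell_{fx}\le B_{fx}$ for $x\in X$. The first inequality in \eqref{eq:three} gives $\ell_{fx}\ge A_{fx}$. Also
\[ \sum_{x\in X}\ell_{fx}=S-4\alpha_f-4\beta_f=m_f . \]
Finally, the pairs within $X$ give $\sum_f\ell_{fx}\ell_{fy}\le D_{xy}$. So $T_{fx}=\ell_{fx}$ is a solution. Its entries lie in the required field by Lemma \ref{lem:operations}(a).
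\end{proof}

\section{From equations to packing problems}
\label{sec:arithmetic}

We now show that three rows are enough to do arithmetic.

\begin{defn}
An \define{arithmetic system} is a finite set of real variables, each confined to a given compact interval, with finitely many equations of the forms
\[ s+s'=s'',\qquad ss'=1 . \]
Its \define{size} is the number of variables plus the number of equations.
\end{defn}

An interval may be a single point, so constants are available.

\begin{prop} \label{prop:arithmetic}
Consider an arithmetic system whose intervals lie in $[-M_0,M_0]$, where $M_0$ is a positive integer. There is a packing problem with three rows, and a number of columns linear in the size of the system, that has a solution if and only if the system does. Any solution $T$ gives a solution of the system whose values are affine functions of $T$ with rational coefficients. For fixed $M_0$, only $D$ depends on the endpoints of the intervals, and it does so affinely. For rational endpoints the problem is rational and can be computed in polynomial time.
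\end{prop}

\begin{proof}
We first translate the system into conditions on vectors in the plane. Give $\R^2$ the inner product
\[ \langle z,z'\rangle=z_1z_1'+3z_2z_2' . \]
We shall have a list of vectors, some fixed and some unknown, and constraints $\langle z,z'\rangle\le\kappa$ on certain pairs of them. We can bound either coordinate of an unknown vector, from above or below, by pairing it with a fresh fixed vector $\pm(1,0)$ or $\pm(0,\frac13)$. In particular we can fix a coordinate.

For each variable $s$, introduce four unknown vectors, and fix one coordinate of each so that they have the forms
\[ (s_1,1),\qquad(1,-s_2/3),\qquad(-s_3,-1),\qquad(-1,s_4/3). \]
Confine $s_1$ to the interval of $s$. Require each vector to have inner product at most $0$ with the next, in cyclic order. This says $s_1\le s_2\le s_3\le s_4\le s_1$, so all four numbers are equal, and we call their common value $s$. Our list thus contains
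\[ z_s=(s,1),\qquad-z_s,\qquad z'_s=(1,-s/3). \]
Since it contains both $z_s$ and $-z_s$, we can impose an \emph{equation} $\langle y,z_s\rangle=\kappa$ on any other vector $y$ in the list. We also use auxiliary variables, represented in the same way but with no interval. This gives us three operations.

\begin{itemize}
\item \emph{Shifts.} For a fresh variable $\tilde s$, the equation $\langle z'_{\tilde s},z_s\rangle=\kappa$ says that $\tilde s=s-\kappa$. Taking $\kappa=0$ makes a copy of $s$.

\item \emph{Inverses.} To impose $ss'=1$, make a fresh copy $\tilde s$ of $s'$ and require $\langle z_{\tilde s},z_s\rangle=4$.

\item \emph{Midpoints.} To impose $s+s'=2\mu$, make fresh shifts $\sigma=s+2M_0+1$ and $\sigma'=s'-2M_0-1$. For a fresh unknown vector $y$, require
\[ \langle y,z_\sigma\rangle=1,\qquad\langle y,z_\mu\rangle=0,\qquad\langle y,z_{\sigma'}\rangle=-1 . \]
These imply $y_1(\sigma-\mu)=1=y_1(\mu-\sigma')$, so $s+s'=2\mu$. Conversely, suppose $s+s'=2\mu$ with $|s|,|s'|\le M_0$. Then $\sigma-\mu\ge1$, and the equations hold with $y_1=1/(\sigma-\mu)$ and $y_2=-y_1\mu/3$.
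\end{itemize}

To impose $s+s'=s''$, require a fresh variable $\mu$ to be the midpoint of $s$ and $s'$, and also the midpoint of $s''$ and the constant $0$.

No pair of vectors has received two bounds. Every solution of the vector constraints gives a solution of the arithmetic system. Every solution of the arithmetic system gives a solution of the vector constraints with all coordinates at most $M=3M_0+1$ in absolute value. All the bounds $\kappa$ obey $|\kappa|\le M$.

Next we turn vectors into columns. Put $\eta=1/(3M)$ and
\[ \iota(z)=(1,1,1)+\eta z_1(1,-1,0)+\eta z_2(1,1,-2). \]
This is an affine bijection from $\R^2$ to the plane of triples with sum $3$, and
\[ \iota(z)\cdot\iota(z')=3+2\eta^2\langle z,z'\rangle . \]
If $|z_1|,|z_2|\le M$, the entries of $\iota(z)$ lie in $[0,2]$.

For each fixed vector $z$, make a column with $A=B=\iota(z)$. Make one more fixed column, equal to $(1,1,1)$. For each of the $U$ unknown vectors, make a `main' column and a `spare' column, both with entries confined to $[0,2]$. Let $m_f$ be $2U$ plus the sum of the fixed entries in row $f$. Put $D=3$ between the column $(1,1,1)$ and each main or spare column. For each constraint $\langle z,z'\rangle\le\kappa$, put $D=3+2\eta^2\kappa$ between the fixed or main columns of $z$ and $z'$; this number is positive. For all other pairs put $D=12$, which imposes nothing.

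A solution of the vector constraints with coordinates bounded by $M$ gives a solution of this packing problem: use $\iota(z)$ for each main column and $\iota(-z)$ for its spare. Conversely, let $T$ solve the packing problem. The $2U$ main and spare columns have total sum $6U$, and each has sum at most $3$. So each has sum exactly $3$ and equals $\iota(z)$ for a unique $z$. The bounds $D$ say that the vectors from the main columns obey all our constraints. The remaining claims can be read off from the construction.
\end{proof}

Arithmetic systems can express any polynomial equation on a box.

\begin{lem} \label{lem:polynomial}
Let $p$ be a real polynomial whose variables are confined to compact intervals. By adding auxiliary variables, the equation $p=0$ can be expressed as an arithmetic system. If $p$ and the intervals are rational, so is the system. The auxiliary part stays valid if the given intervals are made smaller.
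\end{lem}

\begin{proof}
Evaluate $p$ step by step, giving each intermediate value a variable and an interval that contains all its possible values. Sums, differences and halves use the first kind of equation. Products reduce to squares, since $2st=(s+t)^2-s^2-t^2$. To square a variable $s$ with $|s|\le R$, where $R$ is an integer, put $t=s+R+1\ge1$. As in \cite{AAM}, the identity
\[ \frac1t-\frac1{t+1}=\frac1{t^2+t} \]
produces $t^2$ from sums and inverses. Then $s^2=t^2-2(R+1)t+(R+1)^2$ needs only sums and differences. Finally, confine the value of $p$ to the interval $[0,0]$.
\end{proof}

\section{Universality}
\label{sec:universality}

Proposition \ref{prop:arithmetic} and Theorem \ref{thm:packing} together turn an arithmetic system into a positive definite matrix, whose size $n$ is linear in the size of the system. If the system has a solution, the matrix is realizable with $n+4$ nodes. Otherwise it is not realizable at all. Our first four theorems now follow.

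\begin{proof}[Proof of Theorem \ref{thm:slice}]
A closed semialgebraic set is a finite union of sets of the form $\{v:p_{jl}(v)\ge0\text{ for all }l\}$, with $p_{jl}$ polynomials \cite[Theorem 2.7.2]{BCR}. So a point $v$ of the cube lies in $\Sigma$ exactly when
\[ \prod_j\sum_l\big(p_{jl}(v)-y_{jl}^2\big)^2=0 \]
for some $y$ in a large fixed box. Express this equation as an arithmetic system by Lemma \ref{lem:polynomial}, with variables $s_i \in [0,1]$ standing for the $v_i$. Then shrink the interval of $s_i$ to $[v_i,v_i]$. The resulting system has a solution exactly when $v\in\Sigma$. Its endpoints are affine in $v$, and one bound $M_0$ serves for the whole cube. So $D$ is affine in $v$, and hence so is $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Squaring a variable in $[0,1]$ takes a bounded number of equations. So the curve
\[ \Sigma_t=\{(v_1,v_2)\in[0,1]^2:v_2=v_1^{2^t}\} \]
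comes from an arithmetic system of size $O(t)$, and it is a slice $v\mapsto Y(v)$ of matrices of size at most $t/c'$, for some constant $c'>0$. The matrix $Y\oplus I$ is realizable exactly when $Y$ is: we can add separate unit resistors in one direction, and open ports in the other. So for every large $n$, the curve with $t=\lfloor c'n\rfloor$ is a slice of the realizable $n\times n$ matrices.

Pull back a description of these matrices along the slice. We get a description of $\Sigma_t$ within the square, by polynomials of no greater degree. Discard those that are identically zero. One of the rest must vanish along the whole curve. Otherwise there would be a point of the curve, inside the open square, where none of them vanishes, and then all nearby points would lie in $\Sigma_t$. A nonzero polynomial vanishing along the curve is divisible by $v_2-v_1^{2^t}$, so its degree is at least $2^t$. Any $c<c'$ now works.
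\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
Deciding whether a rational arithmetic system with intervals in $[\frac12,2]$ has a solution is $\ER$-hard, by Lemma \ref{lem:inv}. This proves the hardness of the first two problems. They belong to $\ER$ by Lemma \ref{lem:member}.

For the last claim, let $G$ be a graph with vertex set $X$, and let $1\le m\le|X|$ be an integer. Consider the packing problem with one row given by
\begin{equation} \label{eq:independent}
0\le T_x\le1,\qquad\sum_xT_x=m,\qquad T_xT_y\le\begin{cases}0&\text{if $xy$ is an edge of $G$,}\\1&\text{otherwise.}\end{cases}
\end{equation}
The indicator function of an independent set of size $m$ is a solution. Conversely, the support of any solution is an independent set of size at least $m$. Deciding whether such a set exists is NP-hard \cite{Karp}. Now apply Theorem \ref{thm:packing} with $r=1$.
\end{proof}

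\begin{proof}[Proof of Theorem \ref{thm:field}]
Confine a variable $s$ to a rational interval that contains $\xi$ and no other root of its minimal polynomial $p$. Express $p(s)=0$ as a rational arithmetic system. The resulting rational matrix is realizable. Any realization gives a solution $T$ of the packing problem with entries in the field generated by its conductances, and $\xi$ is a rational affine function of $T$. Multiplying the matrix by a positive integer scales all conductances by that integer, so we may clear denominators.
\end{proof}

\section{Driven transitions}
\label{sec:driven}

There is a second way to hold a Markov process out of equilibrium, studied by Schnakenberg \cite{Schnakenberg}: bias some of its transitions. Take an irreducible detailed balanced Markov process whose transitions come in opposite pairs. We allow several pairs between the same two states. For a pair $e$, directed from $s(e)$ to $t(e)$, let $c_e$ be the equilibrium flow in either direction.

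\begin{defn}
Choose $n$ distinct pairs $e_1,\dots,e_n$, and multiply the forward rate of $e_k$ by $\exp(u_k)$. Let $J_k(u)$ be the net flow along $e_k$ in the steady state with the same total population as before. The \define{Onsager matrix} of these \define{driven transitions} has entries $\partial J_k/\partial u_l$ at $u=0$.
\end{defn}

For a process of total population $1$, this matrix is also half the long-time covariance rate of the net numbers of jumps along the $e_k$ in equilibrium \cite{AG}. So it can be measured without driving anything.

\begin{lem} \label{lem:onsager}
Every Onsager matrix is realizable. Conversely, take a connected circuit with $n$ pairs of distinct nodes $(a_k,b_k)$, whose dipoles need not be independent, and let $Z_{kl}=d_k\cdot L^{+}d_l$, where $L^+$ is the pseudoinverse of $L$. Then $(Z+\epsilon I)^{-1}$ is an Onsager matrix for every $\epsilon>0$.
\end{lem}

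\begin{proof}
Write the steady state as $q(1+\phi)$. To first order, the net flow along $e$ is
\[ c_e(\phi_{s(e)}-\phi_{t(e)}+u_e), \]
where $u_e=0$ for undriven pairs. These flows are conserved at each state. Now form a circuit with a resistor of conductance $c_e$ for each pair. Detach the resistor $e_k$ from $s(e_k)$, attach it instead to a new node $z_k$, and add the port $(z_k,s(e_k))$. The conservation law becomes Equation \eqref{eq:kirchhoff} for this $n$-port. So the Onsager matrix is its admittance matrix.

For the converse, turn the given circuit into a Markov process with $q=1$, and add a driven pair from $b_k$ to $a_k$ with $c_{e_k}=1/\epsilon$. In the associated $n$-port, each pair $(a_k,b_k)$ is reached through its own series resistance $\epsilon$. So the impedance matrix is $Z+\epsilon I$.
\end{proof}

\begin{prop} \label{prop:closure}
A positive definite matrix is realizable if and only if it is a limit of Onsager matrices.
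\end{prop}

\begin{proof}
One direction follows by letting $\epsilon\to0$ in Lemma \ref{lem:onsager}. For the other we show that a limit $Y$ of realizable matrices $Y_i$ is realizable. Passing to a subsequence, we may assume that the realizations have the same ports on the same set of at most $2n$ nodes, and that each conductance converges in $[0,\infty]$.

Fix $u$. We may choose minimizing potentials with values in $[0,\sum_k|u_k|]$, since any gap in the values that no port spans can be closed up without raising the power. By compactness, $\liminf Y_i(u)$ is at least the minimum power in the limiting circuit, where the ends of an infinite conductance are identified. Using a minimizer for the limiting circuit as a trial potential gives the opposite inequality. So this minimum equals $Y(u)$. It is finite for every $u$, so the dipoles remain independent, and the limiting circuit realizes $Y$.
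\end{proof}

Thus Theorems \ref{thm:slice} and \ref{thm:degree}, and the first claim of Theorem \ref{thm:complete}, also describe which matrices can be approximated arbitrarily well by driven transitions. We finish by allowing a definite amount of error.

\begin{proof}[Proof of Theorem \ref{thm:robust}]
Let $Y_0$ come from the packing problem \eqref{eq:independent}, with $S=m+4$, so that $\alpha=\beta=\frac12$. Define $R$ by $Re_k=e_k$ for each index of $Y_0$ and $Re_{kl}=e_k-e_l$ for $(k,l)\in\mathcal P$. Put
\[ Z_1=R^{\mathsf T}Y_0^{-1}R,\qquad Y=(Z_1+\epsilon I)^{-1}, \]
and let $n$ be the size of $Y$. Here $\epsilon \le 1$ is the reciprocal of a polynomial in $n$, to be chosen large enough below. In this proof $O(\epsilon)$ means a quantity bounded in absolute value by $\epsilon$ times a fixed polynomial in $n$. Both $\|Y_0\|$ and $\|Y_0^{-1}\|$ are polynomially bounded, the latter by Equation \eqref{eq:square}. So $\|Y^{-1}\|\le\Lambda$ for a polynomial $\Lambda\ge1$, while $\|Y\|\le1/\epsilon$.

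Suppose $G$ has an independent set of size $m$. Take a connected star realization of $Y_0$, and add the pairs $(a_k,a_l)$ for $(k,l) \in \mathcal P$. The matrix of Lemma \ref{lem:onsager} is then $Z_1$, so case (a) holds.

Conversely, suppose some realizable $\hat Y$ has $\|\hat Y-Y\|\le\epsilon/(2\Lambda^2)$. We shall find an independent set of size $m$. The matrix $\hat Y$ is positive definite, and its inverse $\hat Z$ obeys $\|\hat Z-Z_1\|\le2\epsilon$. Take a connected realization with at most $2n$ nodes.

First we recover the star. Put $\tau=100n^2\epsilon$, and identify the ends of every resistor whose resistance is less than $\tau$. This takes fewer than $2n$ identifications. Identifying the ends of a resistor with dipole $d$ subtracts
\[ \frac{(d_k\cdot L^+d)(d_l\cdot L^+d)}{d\cdot L^+d} \]
from $\hat Z_{kl}$. By the maximum principle $|d_k\cdot L^+d|\le d\cdot L^+d<\tau$. So altogether each entry changes by at most $2n\tau=O(\epsilon)$, and the quadratic form can only decrease.

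In the new circuit the total conductance at any node $x$ is at most $2n^2/\tau$. Let $\Delta$ be a nonzero integer vector on the nodes with sum zero, and choose $x$ with $\Delta_x\ne0$. By the Cauchy--Schwarz inequality,
\[ \Delta\cdot L^+\Delta\ge\frac{\Delta_x^2}{L_{xx}}\ge\frac{\tau}{2n^2}=50\epsilon . \]
But $Z_1$ annihilates $e_{kl}-e_k+e_l$, so the vector $\Delta=d_{kl}-d_k+d_l$ has $\Delta\cdot L^+\Delta\le6\epsilon$. Hence $d_{kl}=d_k-d_l$ exactly.

Open the ports indexed by $\mathcal P$. The remaining ports have impedance matrix $Y_0^{-1}+O(\epsilon)$, which is positive definite. So their dipoles are independent, and their admittance matrix is $Y_0+O(\epsilon)$. The difference $d_k-d_l$ can be a dipole only if $a_k=a_l$ or $b_k=b_l$. This is \eqref{eq:meet}, so as before we have a star realization, after reversing all ports if necessary.

There is only one other port $f$, so its admittance has the form \eqref{eq:form}, with $C$, $\gamma$ and $h$ changed by $O(\epsilon)$. The entries of $\gamma$ at $f_1,\dots,f_4$ keep their signs. By Lemma \ref{lem:separated} the realization is separated after eliminating nodes, and \eqref{eq:three} holds with the changed data. Thus \eqref{eq:pin} holds up to factors $1+O(\epsilon)$, giving
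\[ \theta=\tfrac12+O(\epsilon),\qquad S_f=S+O(\epsilon),\qquad\ell_1,\dots,\ell_4=1+O(\epsilon). \]
The other pairs containing $f_1$ give $\ell_o=O(\epsilon)$ and $\ell_x\le1+O(\epsilon)$ for $x \in X$. It follows that $\sum_{x\in X}\ell_x=m+O(\epsilon)$. Moreover $\ell_x\ell_y=O(\epsilon)$ for each edge $xy$ of $G$.

For $\epsilon$ small enough, the set $I=\{x \in X:\ell_x\ge1/(4|X|)\}$ is therefore independent, and
\[ m\le|I|+\tfrac14+O(\epsilon)<|I|+1 . \]
So $|I|\ge m$. Any polynomial $\pi\ge2\Lambda^2/\epsilon$ now has the required properties.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

Computing the behavior of an open detailed balanced Markov process takes only linear algebra. Recognizing such a behavior, when the terminals are observed in pairs, is as hard as solving arbitrary real polynomial equations. The synthesis problem now looks like this:

\begin{center}
\begin{tabular}{|c|c|} \hline
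\bf Networks allowed & \bf Realizability \\ \hline
$n\le3$ ports & Equivalent to paramountcy \cite{Tellegen} \\ \hline
$n+1$ nodes & Constructive tests \cite{BC,Ced59,Guillemin} \\ \hline
At most $n+2$ nodes & NP-hard \\ \hline
At most $n+4$ nodes & $\ER$-complete and universal \\ \hline
Any number of nodes & $\ER$-complete and universal \\ \hline
\end{tabular}
\end{center}

\noindent
A violation of paramountcy can be exhibited by naming two minors. If every failure of realizability had a short, efficiently checkable witness of any kind, Theorem \ref{thm:complete} would give $\mathrm{NP}=\mathrm{coNP}$. For witnesses that are polynomial inequalities of subexponential degree, drawn from a finite list for each $n$, Theorem \ref{thm:degree} rules this out unconditionally.

Our results concern growing $n$. They do not supply an explicit criterion for $n=4$, which may well have a manageable one. We also do not know whether the problem with $n+2$ nodes lies in NP, or whether universality already holds with $n+3$ nodes.

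\appendix

\section{The existential theory of the reals}
\label{sec:etr}

The \define{existential theory of the reals} consists of the true sentences
\[ \exists s_1\cdots\exists s_t\;\Phi(s_1,\dots,s_t), \]
where the variables are real and $\Phi$ is a Boolean combination of polynomial equations and inequalities with integer coefficients. A decision problem is in $\ER$ if it reduces in polynomial time to deciding such sentences. It is \define{$\ER$-hard} if the reverse reduction exists, and \define{$\ER$-complete} if both do. We have $\mathrm{NP}\subseteq\ER\subseteq\mathrm{PSPACE}$, where the second inclusion is due to Canny \cite{Canny}.

\begin{lem} \label{lem:inv}
It is $\ER$-complete to decide whether a system of equations of the forms $s=1$, $s+s'=s''$ and $ss'=1$ has a solution with all variables in $[\frac12,2]$.
\end{lem}

\begin{proof}
This is the problem ETR-INV, proved $\ER$-complete in \cite{AAM}.
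\end{proof}

\begin{lem} \label{lem:member}
Deciding whether a rational symmetric matrix is realizable, with or without a bound on the number of nodes, is in $\ER$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:operations}(a), and since we can add isolated nodes, we may fix the number of nodes to be the smaller of $2n$ and the given bound. By Equation \eqref{eq:kirchhoff}, $Y$ is realizable exactly when there are conductances $c_{xy}\ge0$, vectors $d_k$ that are differences of two standard basis vectors, and potentials $\phi^1,\dots,\phi^n$ such that
\[ d_k\cdot\phi^l=\delta_{kl},\qquad L\phi^l=\sum_kY_{kl}d_k . \]
The first equations make the $d_k$ independent. Being a standard basis vector means having entries that obey $s^2=s$ and sum to $1$. So this is an existential sentence of polynomial length.
\end{proof}

\end{document}
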